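\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Classification of\\ {\rm PM} Quiver Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Proposition}{\quad Proposition}[section]
\newtheorem{Theorem}{\quad Theorem}
\newtheorem{Definition}[Proposition]{\quad Definition}
\newtheorem{Corollary}[Proposition]{\quad Corollary}
\newtheorem{Lemma}[Proposition]{\quad Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle \addtocounter{section}{-1}

\begin{abstract}
We give a short proof of the theorem of S.~Zhang, Y.-Z.~Zhang and
H.-X.~Chen that ramification systems with characters classify
{\rm PM} quiver Hopf algebras. A one-line computation shows that a
Hopf bimodule of arrows can be recognized from eigenbases, and both
directions of the classification follow from it together. The field,
the group and the cardinals in the ramification are arbitrary. The
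classification of multiple Taft algebras and {\rm PM} Nichols algebras
is a consequence.

keywords: Quiver, Hopf algebra, Hopf bimodule
\end{abstract}

\section*{\bf Introduction}

A Hopf bimodule gives rise to graded Hopf algebras through the tensor,
cotensor and type one constructions of Nichols \cite{Ni78}. Over a
group algebra these have a description by quivers, due to Cibils and
Rosso \cite{CR97, CR02}, who also showed that Hopf bimodules over a
group are equivalent to families of modules over centralizers. When
these modules are direct sums of one dimensional ones, the resulting
Hopf algebras are called {\rm PM} quiver Hopf algebras. They come in
six kinds, and Zhang, Zhang and Chen \cite[Theorem 3]{ZZC} classified
each kind by ramification systems with characters.

The proof in \cite{ZZC} obtains the Hopf bimodule of arrows from the
Cibils--Rosso equivalence and shows that it does not depend on the
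coset representatives. It then builds representatives adapted to a
given isomorphism of systems, and checks a rescaling of the arrows by
comparing four coset factorizations. The converse has a separate
proof. The extension to irreducible representations in \cite{ZCZ}
follows the same plan.

The purpose of this paper is to replace these steps by one
computation. Instead of comparing two sets of arrows, we map one of
them into an {\it arbitrary} Hopf bimodule and use only the bimodule
axioms in the target. The coset representatives of the second system
then play no role, so nothing has to be adapted or rescaled, and no
independence lemma is needed. We use no equivalence of categories and
no induced modules. The only result quoted for the main theorem is
that the constructions of Nichols yield Hopf algebras, which is needed
to state it.

The ingredients have earlier sources. The map in Proposition
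\ref{rec} is the familiar translation of a homogeneous component
along its orbit. It underlies the Cibils--Rosso equivalence (see also
\cite{DPR, Ci97}, and \cite{HS26} for graded bimodules). The
proposition is the small part of that equivalence which the
classification needs, and we prove it directly. Comparing characters
of centralizers is how the converse is proved in \cite{ZZC}; for
finite abelian groups see also \cite[Section 6]{AS00}. Lemma
\ref{pair} is standard and appears without proof as
\cite[Lemma 1.6]{ZZC}. Our contribution is the shorter proof, not a
new classification.

Section \ref{s0} fixes the notation. Section \ref{s1} contains the
whole proof of the main theorem. Section \ref{s2} specializes it to
multiple Taft algebras.

\section{\bf Preliminaries}\label{s0}

The ground field $k$ is arbitrary. For a group $G$ we write
${\mathcal K}(G)$ for its set of conjugacy classes, $Z_g$ for the
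centralizer of $g$, and $\widehat G$ for the set of homomorphisms
$G\to k^\times$. Left and right actions are denoted by
$\alpha^-,\alpha^+$, left and right coactions by $\delta^-,\delta^+$,
and the projection of a graded space onto degree $n$ by $\pi_n$.

A {\it Hopf bimodule} over a Hopf algebra $B$ is a bimodule and
bicomodule $N$ whose coactions are bimodule maps. An {\it isomorphism
of pairs} $(\phi,\psi):(B,N)\to(B',N')$ consists of a Hopf algebra
isomorphism $\phi$ and a linear bijection $\psi$ which together carry
$\alpha^\pm,\delta^\pm$ to the corresponding maps of $N'$. In the
notation of \cite{ZZC}, $\psi$ is a $B$-Hopf bimodule isomorphism
$N\to{}_{\phi}^{\phi^{-1}}N'{}_{\phi}^{\phi^{-1}}$.

For $B=kG$ the coactions amount to a decomposition
$N=\bigoplus_{x,y\in G}{}^yN^x$, with $\delta^-(v)=y\otimes v$ and
$\delta^+(v)=v\otimes x$ for $v\in{}^yN^x$. The Hopf bimodule
condition reads $g({}^yN^x)h\subseteq{}^{gyh}N^{gxh}$. Since $g$ and
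$h$ are invertible,
\begin{equation}\label{move}
v\mapsto gvh\quad\hbox{is a linear bijection}\quad
{}^yN^x\to{}^{gyh}N^{gxh}.
\end{equation}

A pair $(B,N)$ defines three graded Hopf algebras \cite{Ni78}.

$\bullet$ The tensor algebra
$T_B(N)=B\oplus N\oplus(N\otimes_BN)\oplus\cdots$. Its
comultiplication is the algebra map equal to $\Delta_B$ on $B$ and to
$\delta^-+\delta^+$ on $N$.

$\bullet$ The cotensor coalgebra
$T_B^c(N)=B\oplus N\oplus(N\,\Box_B\,N)\oplus\cdots$. Its
multiplication is the coalgebra map $\mu$ with
$\pi_0\mu=\mu_B(\pi_0\otimes\pi_0)$ and
$\pi_1\mu=\alpha^-(\pi_0\otimes\pi_1)+\alpha^+(\pi_1\otimes\pi_0)$.
Any coalgebra map $f$ into $T_B^c(N)$ is determined by $\pi_0f$ and
$\pi_1f$, because $\pi_nf=(\pi_1f)^{\otimes n}\Delta^{(n-1)}$ for
$n\geq1$.

$\bullet$ The Hopf algebra of type one $B[N]$, that is, the subalgebra
of $T_B^c(N)$ generated by $B\oplus N$.

\section{\bf {\rm PM} quiver Hopf algebras}\label{s1}

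We recall the objects to be classified, prove a criterion for
recognizing them, and deduce the main theorem.

\begin{Definition}\label{rsc} {\rm (See \cite[Definition 1.8]{ZZC})}
A ramification system with characters, or {\rm RSC}, is a quadruple
$(G,r,\overrightarrow\chi,u)$. Here $G$ is a group, and for each
$C\in{\mathcal K}(G)$ we are given an element $u(C)\in C$, a cardinal
$r_C$, and characters $\chi_C^{(i)}\in\widehat{Z_{u(C)}}$ indexed by a
set $I_C(r)$ of cardinality $r_C$.

It is isomorphic to $(G',r',\overrightarrow{\chi'},u')$ if there are a
group isomorphism $\phi:G\to G'$ and, for each $C\in{\mathcal K}(G)$,
an element $h_C\in G$ and a bijection
$\phi_C:I_C(r)\to I_{\phi(C)}(r')$ such that
$$\phi(h_C^{-1}u(C)h_C)=u'(\phi(C)),\qquad
{\chi'}_{\phi(C)}^{(\phi_C(i))}(\phi(h_C^{-1}zh_C))=\chi_C^{(i)}(z)$$
for all $i\in I_C(r)$ and $z\in Z_{u(C)}$.
\end{Definition}

{\bf Remark.} In \cite{ZZC} the bijection $\phi_C$ is mentioned only
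when $r_C\neq0$. It has to be understood that $r_C=0$ forces
$r'_{\phi(C)}=0$, as it does above. Otherwise a system with $r=0$
would be isomorphic to every system on the same group.

\medskip

Fix an {\rm RSC}. For $c\in C$ choose $g_c\in G$ with
$c=g_c^{-1}u(C)g_c$, taking $g_{u(C)}=1$. These are the coset
representatives $g_\theta$ of \cite{ZZC}. For $h\in G$ and
$d=h^{-1}ch$, both $g_ch$ and $g_d$ conjugate $u(C)$ to $d$, so
\begin{equation}\label{zeta}
g_ch=\zeta_c(h)g_d\quad\hbox{with}\quad\zeta_c(h)\in Z_{u(C)}.
\end{equation}
The Hopf quiver $Q$ has vertex set $G$. Whenever $c=x^{-1}y$ lies in
$C$, it has arrows $a^{(i)}_{y,x}$, $i\in I_C(r)$, from $x$ to $y$.
The {\it Hopf bimodule of arrows} $M=kQ_1^c$ has the arrows as a
basis, with $a^{(i)}_{y,x}\in{}^yM^x$ and
\begin{equation}\label{act}
h\,a^{(i)}_{y,x}=a^{(i)}_{hy,hx},\qquad
a^{(i)}_{y,x}\,h=\chi_C^{(i)}(\zeta_c(h))\,a^{(i)}_{yh,xh}.
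\end{equation}
The second formula is an action because (\ref{zeta}) gives
$\zeta_c(1)=1$ and $\zeta_c(hl)=\zeta_c(h)\zeta_d(l)$. It commutes
with the first, which leaves $c$ unchanged. So $M$ is indeed a
$kG$-Hopf bimodule.

If $Q$ has finitely many vertices and arrows, transposing the four
structure maps makes $M^*$ a $(kG)^*$-Hopf bimodule. This is the arrow
module $kQ_1^a$ of \cite{ZZC}, the arrows being identified with the
dual basis. The six {\it {\rm PM} quiver Hopf algebras} of the system
are
$$\begin{array}{lll}
kQ^c=T^c_{kG}(M),& kQ^s=T_{kG}(M),& kG[M],\\[3pt]
kQ^a=T_{(kG)^*}(M^*),\quad& kQ^{sc}=T^c_{(kG)^*}(M^*),\quad&
(kG)^*[M^*],
\end{array}$$
where the second row is defined for finite $Q$ only.

\begin{Definition}\label{eig}
Let $N$ be a $kG$-Hopf bimodule and $g\in G$. A basis
$\{b_i\}_{i\in I}$ of ${}^gN^1$ is an eigenbasis with characters
$\chi_i\in\widehat{Z_g}$ if
$$b_iz=\chi_i(z)\,zb_i\qquad\hbox{for all } z\in Z_g,\ i\in I.$$
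\end{Definition}

The characters of an eigenbasis are {\it unique up to a bijection of
index sets}. Indeed, $v=\sum\lambda_ib_i$ satisfies
$z^{-1}vz=\chi(z)v$ for all $z\in Z_g$ exactly when $\lambda_i=0$ for
all $i$ with $\chi_i\neq\chi$. So the cardinality of
$\{i\mid\chi_i=\chi\}$ is the dimension of the space of such $v$,
which does not depend on the basis.

\begin{Proposition}\label{rec}
A $kG$-Hopf bimodule $N$ is isomorphic to $M$ if and only if, for
every $C\in{\mathcal K}(G)$, the space ${}^{u(C)}N^1$ has an
eigenbasis $\{b_C^{(i)}\}_{i\in I_C(r)}$ with characters
$\chi_C^{(i)}$.
\end{Proposition}

{\bf Proof.} In $M$ the arrows $a^{(i)}_{u(C),1}$ form such a basis by
(\ref{act}), since $\zeta_{u(C)}(z)=z$ for $z\in Z_{u(C)}$.
Conversely, given such bases in $N$, define $\psi:M\to N$ by
$$\psi(a^{(i)}_{y,x})=xg_c^{-1}\,b_C^{(i)}\,g_c,\qquad
c=x^{-1}y\in C.$$
By (\ref{move}), $\psi$ takes the basis of each ${}^yM^x$ to a basis
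of ${}^yN^x$, so it is a bicomodule isomorphism. It is left
$kG$-linear because left translation does not change $c$. For
$h\in G$ put $b=b_C^{(i)}$, $\chi=\chi_C^{(i)}$, $z=\zeta_c(h)$ and
$d=h^{-1}ch=(xh)^{-1}(yh)$. Using (\ref{zeta}) twice, we get
$$\psi(a^{(i)}_{y,x})\,h=xg_c^{-1}\,bz\,g_d
=\chi(z)\,xg_c^{-1}z\,b\,g_d
=\chi(z)\,xhg_d^{-1}\,b\,g_d=\psi(a^{(i)}_{y,x}\,h).\ \ \Box$$

\begin{Lemma}\label{pair}
Let $F(B,N)$ stand for any one of $T_B(N)$, $T_B^c(N)$ and $B[N]$.
Then $F(B,N)\cong F(B',N')$ as graded Hopf algebras if and only if
$(B,N)\cong(B',N')$.
\end{Lemma}

{\bf Proof.} The components of $F(B,N)$ in degrees $0$ and $1$ are $B$
and $N$, and $\alpha^\pm,\delta^\pm$ are components of its
multiplication and comultiplication. Hence a graded isomorphism
restricts to an isomorphism of pairs.

Conversely, an isomorphism of pairs gives
$\Phi=\phi\oplus\psi\oplus\psi^{\otimes2}\oplus\cdots$, a graded
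isomorphism of the tensor algebras, and likewise of the cotensor
coalgebras. In the first case the algebra maps $\Delta'\Phi$ and
$(\Phi\otimes\Phi)\Delta$ agree on $B\oplus N$, so they are equal. In
the second case the coalgebra maps $\Phi\mu$ and
$\mu'(\Phi\otimes\Phi)$ agree after $\pi_0$ and $\pi_1$, so they are
equal. Units and counits come from degree $0$. Thus in both cases
$\Phi$ is an isomorphism of bialgebras, hence of Hopf algebras. In the
second case it maps $B[N]$ onto $B'[N']$. \ $\Box$

\medskip

We can now prove the classification.

\begin{Theorem}\label{main} {\rm (\cite[Theorem 3]{ZZC})}
Let $(G,r,\overrightarrow\chi,u)$ and
$(G',r',\overrightarrow{\chi'},u')$ be {\rm RSC}'s, with quivers
$Q,Q'$ and Hopf bimodules of arrows $M,M'$. The following are
equivalent:

{\rm(i)} The two {\rm RSC}'s are isomorphic.

{\rm(ii)} $(kG,M)\cong(kG',M')$.

{\rm(iii)} $kQ^c\cong k{Q'}^c$.

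{\rm(iv)} $kQ^s\cong k{Q'}^s$.

{\rm(v)} $kG[M]\cong kG'[M']$.\\
For finite quivers they are also equivalent to each of the following:

{\rm(vi)} $kQ^a\cong k{Q'}^a$.

{\rm(vii)} $kQ^{sc}\cong k{Q'}^{sc}$.

{\rm(viii)} $(kG)^*[M^*]\cong(kG')^*[{M'}^*]$.\\
In {\rm(iii)--(viii)} we mean isomorphisms of graded Hopf algebras.
\end{Theorem}

{\bf Proof.} (i) $\Leftrightarrow$ (ii). The group-like elements of
$kG$ are the elements of $G$, so Hopf algebra isomorphisms
$kG\to kG'$ are the linear extensions of group isomorphisms. It
therefore suffices to compare (i) and (ii) for a fixed $\phi$, and we
use $\phi$ to identify $G'$ with $G$.

For each $C$ take any $h_C$ with $h_C^{-1}u(C)h_C=u'(C)$. By
Proposition \ref{rec} for the second system, ${}^{u'(C)}{M'}^1$ has an
eigenbasis with characters ${\chi'}_C^{(j)}$. Apply
$v\mapsto h_Cvh_C^{-1}$ to this basis and to the equations of
Definition \ref{eig}. The result is an eigenbasis of
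${}^{u(C)}{M'}^1$ with characters
$$z\mapsto{\chi'}_C^{(j)}(h_C^{-1}zh_C),\qquad j\in I_C(r').$$
By Proposition \ref{rec} and the uniqueness of characters,
$M'\cong M$ if and only if, for every $C$, this family equals
$\{\chi_C^{(i)}\}_{i\in I_C(r)}$ up to a bijection of index sets. That
is condition (i).

By Lemma \ref{pair}, each of (iii)--(v) is equivalent to (ii), and
each of (vi)--(viii) is equivalent to
$((kG)^*,M^*)\cong((kG')^*,{M'}^*)$. The last condition is (ii) again.
For in finite dimension transposition is a bijection on linear maps,
and it turns the identities saying that $(\phi,\psi)$ is an
isomorphism of pairs into those for $(\phi^*,\psi^*)$. \ $\Box$

\medskip

{\bf Remark.} The elements $g_c$ were chosen arbitrarily and
separately for the two systems. Taking the systems equal and
$\phi={\rm id}$ shows that $M$ is independent of this choice up to
isomorphism. So the lemma which precedes the theorem in \cite{ZZC}
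comes out as a special case.

\section{\bf Multiple Taft algebras}\label{s2}

We finish by deducing the central case, \cite[Theorem 4]{ZZC}.

An {\it element system with characters}, or {\rm ESC}, is a group $G$
with a family $(g_i,\chi_i)_{i\in J}$, where $g_i$ is central in $G$
and $\chi_i\in\widehat G$. Two of them are isomorphic if, after the
groups are identified by some isomorphism, the families agree up to a
bijection of index sets. An {\rm ESC} gives an {\rm RSC} with
$I_C(r)=\{i\in J\mid g_i\in C\}$, $\chi_C^{(i)}=\chi_i$ and any $u$.
The Hopf algebra $kG[M]$ of this {\rm RSC} is its {\it multiple Taft
algebra}.

An {\rm ESC} also gives two Yetter-Drinfeld $kG$-modules. The first,
$V$, has a basis $\{v_i\}_{i\in J}$ with
$\delta^-(v_i)=g_i\otimes v_i$ and $h\cdot v_i=\chi_i(h)v_i$. The
second is $kQ_1^1=\bigoplus_y{}^yM^1$, with coaction $\delta^-$ and
action $h\rhd v=hvh^{-1}$. The Nichols algebra ${\mathcal B}(V)$ is
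the quotient of the braided Hopf algebra $T(V)$ by its largest graded
Hopf ideal lying in degrees at least $2$ (see
\cite[Section 2]{AS02}).

\begin{Corollary}
For two {\rm ESC}'s the following are equivalent:

{\rm(i)} They are isomorphic.

{\rm(ii)} Their {\rm RSC}'s are isomorphic.

{\rm(iii)} $V\cong V'$ as Yetter-Drinfeld modules.

{\rm(iv)} ${\mathcal B}(V)\cong{\mathcal B}(V')$ as graded braided
Hopf algebras in ${}^{kG}_{kG}{\mathcal{YD}}$.

{\rm(v)} $kQ_1^1\cong k{Q'}_1^1$ as Yetter-Drinfeld modules.

{\rm(vi)} Their multiple Taft algebras are isomorphic as graded Hopf
algebras.\\
Conditions {\rm(iii)--(v)} are required to hold after $G'$ is
identified with $G$ by some group isomorphism.
\end{Corollary}

{\bf Proof.} Theorem \ref{main} gives (ii) $\Leftrightarrow$ (vi). For
the rest, fix an identification of $G'$ with $G$. Conjugation by $h_C$
does not change a character of $G$, so the bijections $\phi_C$ of
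Definition \ref{rsc} are just the restrictions of a bijection
$J\to J'$ matching the two families. Hence (i) $\Leftrightarrow$ (ii).

The cardinality of $\{i\mid(g_i,\chi_i)=(g,\chi)\}$ is the dimension
of the space of $v\in V$ with $\delta^-(v)=g\otimes v$ and
$h\cdot v=\chi(h)v$ for all $h$. Hence (i) $\Leftrightarrow$ (iii). By
(\ref{act}), $kQ_1^1$ is the module $V$ of the family
$(g_i,\chi_i^{-1})$, so also (i) $\Leftrightarrow$ (v).

Finally, an isomorphism $V\to V'$ extends to $T(V)\to T(V')$ and
matches the two defining ideals, while a graded isomorphism of Nichols
algebras restricts to degree $1$. Hence (iii) $\Leftrightarrow$ (iv).
\ $\Box$

\begin{thebibliography}{ZZC07}

\bibitem[AS00]{AS00} N. Andruskiewitsch and H.-J. Schneider, Finite
quantum groups and Cartan matrices, Adv. Math. {\bf 154} (2000),
1--45. Section numbers refer to the preprint version,
arXiv:math/9806074.

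\bibitem[AS02]{AS02} N. Andruskiewitsch and H.-J. Schneider, Pointed
Hopf algebras, in: New Directions in Hopf Algebras, MSRI Publ.
{\bf 43}, Cambridge University Press, 2002, 1--68.

\bibitem[Ci97]{Ci97} C. Cibils, Tensor product of Hopf bimodules over
a group, Proc. Amer. Math. Soc. {\bf 125} (1997), 1315--1321.

\bibitem[CR97]{CR97} C. Cibils and M. Rosso, Alg\`ebres des chemins
quantiques, Adv. Math. {\bf 125} (1997), 171--199.

\bibitem[CR02]{CR02} C. Cibils and M. Rosso, Hopf quivers, J. Algebra
{\bf 254} (2002), 241--251.

\bibitem[DPR90]{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, Quasi
Hopf algebras, group cohomology and orbifold models, Nuclear Phys. B
Proc. Suppl. {\bf 18B} (1990), 60--72.

\bibitem[HS26]{HS26} F. de Mattos Chafik Hindi and W. Sch\"utzer,
Graded bimodules over split group algebras: stabilizers and Peirce
decompositions, arXiv:2610.06072.

\bibitem[Ni78]{Ni78} W. D. Nichols, Bialgebras of type one, Comm.
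Algebra {\bf 6} (1978), 1521--1552.

\bibitem[ZCZ08]{ZCZ} S. Zhang, H.-X. Chen and Y.-Z. Zhang,
Classification of quiver Hopf algebras and pointed Hopf algebras of
type one, arXiv:0802.3488.

\bibitem[ZZC07]{ZZC} S. Zhang, Y.-Z. Zhang and H.-X. Chen,
Classification of PM quiver Hopf algebras, J. Algebra Appl. {\bf 6}
(2007); arXiv:math/0410150.

\end{thebibliography}

\end{document}
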